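# Viscosity solutions for parabolic systems with full gradient coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define viscosity solutions for degenerate semilinear parabolic systems in which each equation may depend, with quadratic growth, on the gradients of all components. Maximal monotone operators are allowed in the equation and in a nonlinear Neumann condition. We prove that a continuous function is a viscosity solution exactly when it represents a solution of the associated backward SDE. We also prove uniqueness, existence, stability and a blow-up criterion. In particular, the function constructed by Pardoux and Răşcanu is the unique viscosity solution of their fully coupled system.

## 1. Introduction

Let $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^{\mathsf T}D^2)+b\cdot\nabla$, where $\sigma$ may be degenerate. We study the following system for $u:[0,T]\times\bar D\to\mathbb R^m$:

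$$
\begin{cases}
-\partial_tu-\mathcal Lu+\mathcal A(u)\ni F(t,x,u,Du\,\sigma)&\text{in }D,\\
\partial_{\mathbf n}u+\mathcal B(u)\ni G(t,x,u)&\text{on }\partial D,\\
u(T,\cdot)=\kappa .
\end{cases}\tag{1}
$$

For $\mathcal A=\partial\varphi$ and $\mathcal B=\partial\psi$, Pardoux and Răşcanu [PR] study the continuity of the function $Y^{t,x}_t$ given by a backward SDE (BSDE). They call it a "candidate for being the viscosity solution" of (1), but have a notion of solution only in special cases.

**Previous results.** The viscosity theory that began with [PP] covers two situations.

* Each $F_i$ depends only on the $i$-th row of $Du\,\sigma$, and $\varphi,\psi$ act coordinatewise [BBP, PZ, MR1, PR]. The row condition is still imposed in 2026; see [S].
* $F$ does not depend on the gradient and there is no boundary [MPRZ]. Uniqueness there requires extra conditions on $\varphi$.

Without the row condition, componentwise comparison fails [HP]. Xing and Žitković [XZ, §1.2] describe the resulting gap: "unless the system is very weakly coupled (only in its zero-th order terms), there is no natural notion of a viscosity solution and there is no corresponding characterization of the class of semimartingale functions".

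Fully coupled systems have instead been treated through Sobolev solutions on $\mathbb R^d$ [BM, BEH]. For quadratic growth, the Markovian theory of [XZ, HR] uses uniform ellipticity and Lyapunov functions. Katzourakis [Ka] develops the foundations of a different vectorial viscosity notion. The BSDE with both $\partial\varphi$ and $\partial\psi$ has been solved under compatibility conditions linking $\varphi,\psi,F,G$ [MR1, MR2, PR].

**New results.** We give a local, purely analytic definition of viscosity solution for (1) and prove the following.

1. It characterizes the continuous Markovian solutions of the BSDE (Theorem 1).
2. Solutions are unique under natural quadratic growth, with no ellipticity, smallness or structure condition on the coupling (Theorem 2).
3. The full system of [PR] has a unique solution. Their compatibility conditions can be dropped when the constraints are nested or the boundary is regular (Theorem 3).
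4. For nested constraints, degenerate quadratic systems are locally well posed, with a blow-up criterion (Theorem 4).

**Borrowed ideas.** Testing a map with scalar functions of its values comes from martingales on manifolds [D, Ke] and stochastic target problems [ST]. We also use relaxed limits [BP], the Lions–Sznitman weight [LS], and weighted distances in the spirit of [JK]. The main new step is Lemma 3, which says that a pair of solutions solves the product system. It replaces the comparison principle.

## 2. Definitions and results

As in [PR], $D=\{\phi<0\}\subset\mathbb R^d$ is a bounded domain, $\phi\in C_b^3$, $\partial D=\{\phi=0\}$, and $\mathbf n=\nabla\phi$ has length one on $\partial D$. We write $\|\cdot\|$ for the supremum norm. Constants $c,C>0$ may change from line to line. We always assume:

**(A1)** $b$ and the $d\times d'$ matrix $\sigma$ are continuous. In $x$, uniformly in $t$, $\sigma$ is Lipschitz and $b$ is one-sided Lipschitz. The operators $\mathcal A,\mathcal B$ are maximal monotone on $\mathbb R^m$. The closures $C_{\mathcal A},C_{\mathcal B}$ of their domains have a common interior point, which we take to be $0$.

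**(A2)** $F$ and $G$ are continuous. For each $R$ there are $C_R,\gamma_R>0$ such that $|F|\le C_R+\gamma_R|z|^2$ for $|y|\le R$. On that set, $F/(1+|z|^2)$ is uniformly continuous in $(t,x,y)$, uniformly in $z\in\mathbb R^{m\times d'}$.

For uniqueness we also need:

**(A3)** For $|y|,|y'|\le R$, with $(t,x)$ suppressed,

$$
\begin{aligned}
\langle y-y',F(y,z)-F(y',z)\rangle&\le (C_R+\gamma_R^2|z|^2)|y-y'|^2,\\
|F(y,z)-F(y,z')|&\le (C_R+\gamma_R|z|+\gamma_R|z'|)|z-z'|,\\
\langle y-y',G(y)-G(y')\rangle&\le C_R|y-y'|^2 .
\end{aligned}
$$

We call $F$ *subquadratic* if each $\gamma_R$ can be made arbitrarily small by enlarging $C_R$. A special case is the hypothesis of [PR]:

**(L)** $F,G$ are continuous, (A3) holds with $\gamma_R=0$ and $C_R$ independent of $R$, and $|F(t,x,y,0)|+|G(t,x,y)|\le C(1+|y|)$.

A continuous function of $x$, or of $(t,x)$, is *admissible* if it takes values in $C_{\mathcal A}$, and also in $C_{\mathcal B}$ when $x\in\partial D$.

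### Viscosity solutions

For a scalar $C^2$ function $\Phi$ of $p=(t,x,y)$, set

$$
H\Phi(p,z,a)=\big(1,\,b,\,a-F(p,z)\big)\cdot\nabla\Phi+\tfrac12\operatorname{tr}(\Sigma^{\mathsf T}D^2\Phi\,\Sigma),
\qquad \Sigma=\begin{pmatrix}0\\ \sigma\\ z\end{pmatrix},
$$

$$
N\Phi(p,\beta)=\big(0,\,-\mathbf n,\,\beta-G(p)\big)\cdot\nabla\Phi,
\qquad [z,a]=1+|z|^2+|a| .
$$

We call $\Phi$ a *barrier at $p_0$* if there are $c>0$ and a neighbourhood $U$ of $p_0$ in $[0,T]\times\bar D\times\mathbb R^m$ such that, for all $p\in U$,

$$
\begin{aligned}
H\Phi(p,z,a)&\ge c\,[z,a]&&\text{for all }z\text{ and all }a\in\mathcal A(y),\\
N\Phi(p,\beta)&\ge c\,(1+|\beta|)&&\text{for all }\beta\in\mathcal B(y),\text{ if }x\in\partial D .
\end{aligned}
$$

**Definition.** An admissible $u$ on $[s,\tau]\times\bar D$ is a *(viscosity) solution* if the following holds. Whenever $t<\tau$ and $\Phi$ is a barrier at $(t,x,u(t,x))$, the function $\Phi(\cdot,\cdot,u)$ has no local maximum at $(t,x)$ relative to $[t,\tau]\times\bar D$.

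Solutions can be restricted and concatenated in time. The definition also gives a *maximum principle*: if $\Phi$ is a barrier along the whole graph of $u$, its maximum on the graph is attained at time $\tau$. Section 8 shows that the definition extends the classical and Crandall–Lions notions.

### The backward equation

Let $(X,L)=(X^{t,x},L^{t,x})$ be the reflected diffusion in $\bar D$ and its boundary local time:

$$dX=b\,dr+\sigma\,dW-\mathbf n(X)\,dL,\qquad X_t=x.$$

We use the standard facts recalled in [PR, §2]. The solution is pathwise unique and $X$ is Markov. The pair $(X,L)$ depends continuously on $(t,x)$ in every $L^p$, for the supremum norm in time. The exponential moments of $L_T$ are bounded uniformly in $(t,x)$.

The BSDE, in the Brownian filtration, is

$$
dY=-F(r,X,Y,Z)\,dr-G(r,X,Y)\,dL+dK+Z\,dW,\qquad dK\in\mathcal A(Y)\,dr+\mathcal B(Y)\,dL.\tag{2}
$$

Here $Y$ is bounded and continuous, $Y\in C_{\mathcal A}$, and $Y\in C_{\mathcal B}$ when $X\in\partial D$. The process $K$ is continuous, and $E\int|Z|^2dr+E\operatorname{Var}K<\infty$.

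To define the inclusion, let $\alpha,\ell,k$ be the densities of $dr,dL,dK$ with respect to $dQ=dr+dL+|dK|$. We require that a.s., $dQ$-a.e.,

$$
k\in\alpha\mathcal A(Y)\ \text{ if }X\in D,\qquad k\in\alpha\mathcal A(Y)+\ell\,\mathcal B(Y)\ \text{ if }X\in\partial D.\tag{3}
$$

By convention, $0\mathcal A$ and $0\mathcal B$ are the normal cone operators of $C_{\mathcal A}$ and $C_{\mathcal B}$. Condition (3) does not depend on the choice of dominating measure. If $\mathcal A=\mathcal B=0$, it says $dK=0$.

### Main theorems

**Theorem 1 (characterization).** An admissible $u$ on $[s,\tau]\times\bar D$ is a viscosity solution if and only if, for every $(t,x)$, the process $Y_r=u(r,X_r^{t,x})$ solves (2) on $[t,\tau]$ for some $Z,K$.

**Theorem 2 (uniqueness).** Under (A3), two viscosity solutions on $[s,T]$ with the same terminal value coincide.

**Theorem 3 (global Feynman–Kac formula).** Assume (L), let $\kappa$ be admissible, and assume one of the following.

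* **(a)** $C_{\mathcal A}\subset C_{\mathcal B}$.
* **(b)** The boundary is regular: $L^{t,x}_{t+h}>0$ a.s. whenever $x\in\partial D$ and $t<t+h\le T$. This holds if $\sigma^{\mathsf T}\mathbf n\ne0$ on $\partial D$.
* **(c)** $\mathcal A=\partial\varphi$ and $\mathcal B=\partial\psi$, where $\varphi,\psi$ are convex, lower semicontinuous and bounded below, and $\varphi(\kappa),\psi(\kappa)$ are bounded. Moreover, the Yosida approximations satisfy, for all $n$,

$$
\langle\mathcal A_ny,\mathcal B_ny\rangle\ge0,\quad
\langle\mathcal A_ny,G\rangle\le C|\mathcal B_ny|(1+|G|),\quad
\langle\mathcal B_ny,F\rangle\le C|\mathcal A_ny|(1+|F|).
$$

Then (1) has a unique viscosity solution $u$ on $[0,T]$. Equation (2) with $Y_T=\kappa(X_T^{t,x})$ has a unique solution, and $u(t,x)=Y_t^{t,x}$.

Case (c) contains the whole setting of [PR].

**Theorem 4 (quadratic growth).** Assume (A3) and $C_{\mathcal A}\subset C_{\mathcal B}$, and let $\kappa$ be admissible.

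1. System (1) has a unique maximal solution $u$. Its time interval $I$ is either $[0,T]$ or $(T_*,T]$ with $T_*<T$.
2. Suppose $I=(T_*,T]$. Fix $R,r_0>0$ and put $\varepsilon_R=\min\{1/16,\,1/(1200\gamma_{R+1})\}$. For all $t$ near $T_*$, either $\|u(t)\|>R$, or $|u(t,x)-u(t,x')|>\varepsilon_R$ for some $x,x'$ with $|x-x'|\le r_0$.
3. We have $I=[0,T]$ if $F$ is subquadratic and
$$\langle y,F\rangle\le C(1+|y|^2)+\tfrac14|z|^2,\qquad \langle y,G\rangle\le C(1+|y|^2).\tag{4}$$
4. Let $(b_n,\sigma_n,F_n,G_n)$ satisfy (A1)–(A3) with the same $\mathcal A,\mathcal B,C_R,\gamma_R$, and let $\kappa_n$ be admissible. Suppose that $b_n-b$, $\sigma_n-\sigma$, $\kappa_n-\kappa$, $G_n-G$ and $(F_n-F)/(1+|z|^2)$ tend to zero uniformly for bounded $y$. Then, on each $[s,T]\subset I$, the solutions $u_n$ exist for large $n$ and converge uniformly to $u$.

Part 4 includes the vanishing viscosity limit $\sigma_n=(\sigma,\mathrm{Id}/n)$. We make no claim of global existence for general quadratic systems, which can blow up.

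## 3. Preliminaries

### Monotone operators

We use the following facts [Br, Ro]. The set $C_{\mathcal A}$ is convex, and $\mathcal A$ has closed graph. On $\operatorname{int}C_{\mathcal A}$ it has nonempty values and is locally bounded. A sum of two maximal monotone operators is maximal if the interiors of their domains meet.

The resolvent $J_n=(\mathrm{Id}+\mathcal A/n)^{-1}$ converges to the projection onto $C_{\mathcal A}$. The Yosida approximation $\mathcal A_n=n(\mathrm{Id}-J_n)$ is monotone and Lipschitz. It satisfies $\mathcal A_ny\in\mathcal A(J_ny)$, and $|\mathcal A_ny|\le|a|$ for $a\in\mathcal A(y)$. Consequently

$$
|\mathcal A_ny|\ge n\operatorname{dist}(y,C_{\mathcal A}),\qquad
\langle y-y^*,\mathcal A_ny-a^*\rangle\ge-\frac{|a^*|^2}{4n}\quad\text{for }a^*\in\mathcal A(y^*).\tag{5}
$$

For $y^*$ in a compact subset of $\operatorname{int}C_{\mathcal A}$ and small $\rho>0$, monotonicity against the point $y^*+\rho a/|a|$ gives

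$$
\langle y-y^*,a\rangle\ge\rho|a|-C(1+|y|)\qquad\text{if }a\in\mathcal A(y)\text{ or }a=\mathcal A_ny.\tag{6}
$$

For $a$ in the normal cone at $y$, (6) holds with $C=0$. The same statements hold for $\mathcal B$.

**Lemma 1.** Suppose $Y$ satisfies the constraints in (2). Then (3) holds at a given time provided

$$\langle Y-y^*,\,k-\alpha a^*-\ell\beta^*\rangle\ge0\tag{7}$$

for all $y^*\in\operatorname{int}C_{\mathcal A}\cap\operatorname{int}C_{\mathcal B}$, $a^*\in\mathcal A(y^*)$ and $\beta^*\in\mathcal B(y^*)$. When $X\in D$, replace $\mathcal B$ by the zero map in this condition.

*Proof.* The operator $\mathcal M$ on the right of (3) is maximal monotone. Let $a_1\in\mathcal M(y_1)$ and $a_0\in\mathcal M(0)$. For $0<\mu<1/2$, the point $y^*=\mu(Y+y_1)$ is interior to the domain. Choose $a\in\mathcal M(y^*)$. Add

$$\langle y^*-Y,a-k\rangle\ge0,\qquad\langle y^*-y_1,a-a_1\rangle\ge0,\qquad\langle y^*,a-a_0\rangle\ge0$$

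with weights $\mu,\mu,1-2\mu$. The terms in $a$ cancel. Letting $\mu\to1/2$ gives $\langle Y-y_1,k-a_1\rangle\ge0$, so $k\in\mathcal M(Y)$ by maximality. ∎

### Uniform sequences and tubes

Fix $R$, and put $\gamma=\gamma_R$ and $\delta=1/(100\gamma)$. A sequence of systems $S_n=(b_n,\sigma_n,F_n,G_n,\mathcal A^n,\mathcal B^n)$ is *uniform* if:

* $b_n\to b$ and $\sigma_n\to\sigma$ uniformly;
* on $|y|\le R$, the $F_n$ satisfy (A2) with common constants and modulus, and the $G_n$ are equibounded and equicontinuous;
* $(\mathcal A^n)$ is either the constant sequence $\mathcal A$ or the Yosida sequence $(\mathcal A_n)$, and likewise for $(\mathcal B^n)$.

Assumption (A2) has the following consequence, uniformly along such a sequence.

**(P)** Keep $z,a,\beta$ fixed. A small change of $p$, of $(b,\sigma)$, or of $\Phi$ in $C^2$ changes $H\Phi$ by $o(1)[z,a]$ and $N\Phi$ by $o(1)(1+|\beta|)$.

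A *centre* is a smooth map $w:\mathbb R^d\to\mathbb R^m$ with $w(\bar D)\subset\operatorname{int}C_{\mathcal A}$ and $w(\partial D)\subset\operatorname{int}C_{\mathcal B}$. Every admissible $\kappa$ is a uniform limit of centres: approximate $(1-\varepsilon)\kappa$ by polynomials.

The *tube* around $w$ is the set $\{|y|<R,\ |y-w(x)|<\delta\}$. Let $q=|y-w(x)|^2$. In the tube, (A2) and (6) give

$$
\begin{aligned}
Hq&=|z-Dw\,\sigma|^2+2\langle y-w,\,a-F-\mathcal Lw\rangle\ \ge\ \tfrac12|z|^2+\rho|a|-C,\\
Nq&=2\langle y-w,\,\beta-G+\partial_{\mathbf n}w\rangle\ \ge\ \rho|\beta|-C.
\end{aligned}\tag{8}
$$

The constants are common to all systems of a uniform sequence.

**Lemma 2 (confinement).** Let $w$ be a centre, $0<\varepsilon\le\delta/3$ and $\|w\|+3\varepsilon\le R$. There is $\theta>0$, common to a uniform sequence, with the following property. If $u$ is a solution on $[s,\tau]$ with $\tau-s\le\theta$ and $\|u(\tau)-w\|\le\varepsilon$, then $\|u(t)-w\|\le2\varepsilon$ on $[s,\tau]$.

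*Proof.* Choose $\nu$ large, then $\lambda$ large. By (8), $q-\varepsilon^2e^{\nu\phi/\varepsilon^2}+\lambda t$ is a barrier in the tube. Suppose $t_1$ is the last time at which $\|u(t_1)-w\|=2\varepsilon$. The maximum principle on $[t_1,\tau]$ gives $3\varepsilon^2+\lambda t_1\le\varepsilon^2+\lambda\tau$. So $\theta=\varepsilon^2/\lambda$ works. ∎

## 4. The pairing lemma

Let $(S_n)$ and $(S_n')$ be uniform sequences with the same limits $b,\sigma$, possibly with different target dimensions. The *product* $S_n\times S_n'$ is the system for $(y,y')$ with coefficients

$$b,\quad\sigma,\quad\big(F_n(y,z),F_n'(y',z')\big),\quad\big(G_n(y),G_n'(y')\big),\quad\mathcal A^n\times\mathcal A'^n,\quad\mathcal B^n\times\mathcal B'^n.$$

Let $u_n,u_n'$ be solutions on $[s_n,\tau]$, bounded by a constant less than $R$. Assume

$$\operatorname{dist}(u_n(t_n,x_n),C_{\mathcal B})\to0\quad\text{whenever }\operatorname{dist}(x_n,\partial D)\to0,\tag{$*$}$$

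and the corresponding condition for $u_n'$.

Let $\Lambda$ be the set of $(t,x,y,y')$ such that, along a subsequence,

$$(t_n,x_n,u_n(t_n,x_n))\to(t,x,y),\qquad(t_n',x_n',u_n'(t_n',x_n'))\to(t,x,y')$$

for some points $(t_n,x_n)$ and $(t_n',x_n')$. A diagonal argument shows that $\Lambda$ is compact.

**Lemma 3.** Let $\hat p=(\hat t,\hat x,\hat y,\hat y')\in\Lambda$ with $\hat t<\tau$. Suppose $\Psi$ is a barrier at $\hat p$ for $S_n\times S_n'$ for all large $n$, with $c$ and $U$ independent of $n$. Then $\Psi|_\Lambda$ has no local maximum at $\hat p$.

In particular, if $u$ solves $S$ and $u'$ solves $S'$, with the same $b,\sigma$, then $(u,u')$ solves $S\times S'$.

*Proof.* The last assertion follows by taking constant sequences with $s_n=\hat t$.

Suppose there is a local maximum. Subtracting $|\cdot-\hat p|^4$ makes it strict and preserves the barrier property. Put $\hat p_1=(\hat t,\hat x,\hat y)$ and $\hat p_2=(\hat t,\hat x,\hat y')$. Let $\Gamma_n,\Gamma_n'$ be the graphs of $u_n,u_n'$. After passing to a subsequence, there are $\bar p_n\in\Gamma_n$ and $\bar p_n'\in\Gamma_n'$ converging to $\hat p_1$ and $\hat p_2$.

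For a function $\Theta$ of $p=(t,x,y)$ and $p'=(t',x',y')$, define

$$
\mathbb H_n\Theta=(1,b_n,a-F_n)\cdot\nabla_p\Theta+(1,b_n',a'-F_n')\cdot\nabla_{p'}\Theta+\tfrac12\operatorname{tr}(\Xi^{\mathsf T}D^2\Theta\,\Xi).
$$

Unprimed coefficients are evaluated at $(p,z)$ and primed ones at $(p',z')$. The matrix $\Xi$ stacks the two matrices $\Sigma$. Let $N_n$ act in $p$ and $N_n'$ in $p'$. We regard $\Psi$ as a function of $(p,p')$ that does not depend on $(t',x')$.

*Step 1: splitting the boundary inequality.* We claim that there are $\xi\in\mathbb R$, balls $O,O'$ about $\hat y,\hat y'$, and compact neighbourhoods $V,V'$ of $\hat p_1,\hat p_2$ with the following property. Along a subsequence, the function

$$\Theta=\Psi+\xi\,(\phi(x)-\phi(x'))$$

satisfies, on $V\times V'$,

$$\mathbb H_n\Theta\ge c\,([z,a]+[z',a'])\quad\text{for all }z,z',\ a\in\mathcal A^n(O),\ a'\in\mathcal A'^n(O'),\tag{9}$$

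$$
\begin{aligned}
N_n\Theta&\ge c(1+|\beta|)&&\text{if }x\in\partial D,\ \beta\in\mathcal B^n(O),\\
N_n'\Theta&\ge c(1+|\beta'|)&&\text{if }x'\in\partial D,\ \beta'\in\mathcal B'^n(O').
\end{aligned}\tag{10}
$$

For $\xi=0$, (9) follows from the barrier property and (P). It persists for any fixed $\xi$ after shrinking $V,V'$, because $\mathcal L_n\phi(t,x)-\mathcal L_n'\phi(t',x')$ is then small. If $\hat x\in D$, take $\xi=0$ and neighbourhoods that avoid the boundary.

Suppose $\hat x\in\partial D$. Evaluating at $(\hat p_1,\hat p_2)$, set

$$I_n=\inf_{\beta\in\mathcal B^n(O)}(N_n\Psi-c|\beta|),\qquad I_n'=\inf_{\beta'\in\mathcal B'^n(O')}(N_n'\Psi-c|\beta'|).$$

For small $c,O,O'$, the barrier property and (P) give $I_n+I_n'\ge c$. By $(*)$, the ball $O$ meets the domain of $\mathcal B$, so $I_n$ is bounded above. The same holds for $I_n'$. Hence both sequences are bounded, and we may assume they converge to $I_\infty,I_\infty'$.

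Take $\xi=(I_\infty-I_\infty')/2$. Then $I_\infty-\xi=I_\infty'+\xi\ge c/2$. Since $N_n\Theta=N_n\Psi-\xi$ and $N_n'\Theta=N_n'\Psi+\xi$, (10) follows from (P).

*Step 2: penalization.* Let $\pi(x,x')=|x-x'|^2e^{M(\phi(x)+\phi(x'))}$ with $M=\|D^2\phi\|$. For $x\in\partial D$ and $x'\in\bar D$, Taylor's formula gives $2\mathbf n(x)\cdot(x-x')\ge-M|x-x'|^2$. Thus $\mathbf n(x)\cdot\nabla_x\pi\ge0$, and likewise in $x'$. Therefore

$$\Theta_n=\Theta-\pi(x,x')/\varepsilon_n-|t-t'|^2/\eta_n$$

still satisfies (10).

Choose $\eta_n\to0$ so slowly that the time penalty at $(\bar p_n,\bar p_n')$ tends to zero. By (A1) and the convergence of the coefficients, there are $e_n\to0$ such that

$$\mathbb H_n\pi\le C|x-x'|^2+e_n\qquad\text{when }|t-t'|^2\le\eta_n.$$

Now choose $\varepsilon_n\to0$ so slowly that $e_n/\varepsilon_n\to0$ and the space penalty at $(\bar p_n,\bar p_n')$ tends to zero.

Let $(p_n,p_n')$ maximize $\Theta_n$ on $(\Gamma_n\cap V)\times(\Gamma_n'\cap V')$. The maximum is at least $\Psi(\hat p)-o(1)$. So the penalties are bounded, and every cluster point gives an element of $\Lambda$ at which $\Psi\ge\Psi(\hat p)$. For small $V,V'$, strictness forces $(p_n,p_n')\to(\hat p_1,\hat p_2)$, and both penalties tend to zero.

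Since $\mathbb H_n|t-t'|^2=0$, it follows that $\Theta_n$ satisfies (9) at $(p_n,p_n')$ for large $n$, with a smaller $c$.

*Step 3: separating the variables.* Fix such an $n$. Apply the theorem on sums [CIL, Theorem 3.2] to the zero functions on the compact sets $\Gamma_n,\Gamma_n'$. For each $\iota>0$ it yields quadratic polynomials $\Phi(p),\Phi'(p')$ such that:

* at $(p_n,p_n')$, we have $(\nabla\Phi,\nabla\Phi')=\nabla\Theta_n$ and $\operatorname{diag}(D^2\Phi,D^2\Phi')\ge D^2\Theta_n-\iota\,\mathrm{Id}$;
* $\Phi$ is a limit of quadratic polynomials $\Phi_j$ whose restrictions to $\Gamma_n$ have local maxima at points $p^j\to p_n$, and similarly for $\Phi'$.

Since $|\Xi|^2\le C+|z|^2+|z'|^2$, a small $\iota$ gives

$$H_n\Phi(p_n,z,a)+H_n'\Phi'(p_n',z',a')\ge c\,([z,a]+[z',a'])$$

for all variables as in (9). The variables are now separated. So either

$$H_n\Phi(p_n,z,a)\ge c\,[z,a]\qquad\text{for all }z\text{ and all }a\in\mathcal A^n(O),$$

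or the primed version holds. Say the first holds. If the spatial coordinate of $p_n$ lies on $\partial D$, then (10) gives the boundary inequality for $\Phi$ at $p_n$. By (P), $\Phi_j$ is a barrier at $p^j$ for large $j$. This contradicts the solution property of $u_n$. ∎

## 5. Proof of Theorem 1

Write $p_r=(r,X_r,Y_r)$. If $Y$ satisfies the equation in (2), Itô's formula shows that the finite variation part of $\Phi(p_r)$ has $dQ$-density

$$\Delta\Phi=\alpha\,H\Phi(p_r,Z_r,0)+\ell\,N\Phi(p_r,0)+k\cdot\nabla_y\Phi(p_r).$$

**From the BSDE to the PDE.** Let $\Phi$ be a barrier at $(t,x,u(t,x))$, with open neighbourhood $U$. At points of $U$ we have $v\cdot\nabla_y\Phi\ge0$ for every $v$ in the normal cone of $C_{\mathcal A}$ at $y$. Indeed, $J_n(y+v)\to y$ and $\mathcal A_n(y+v)/n\to v$. Divide the barrier inequality at $J_n(y+v)$ by $n$ and pass to the limit. The same holds for $C_{\mathcal B}$ at boundary points.

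Hence (3) gives $\Delta\Phi\ge c\alpha$ while $p_r\in U$. If we stop on leaving an arbitrarily small neighbourhood, the expectation of $\Phi(p_r)$ strictly exceeds $\Phi(p_t)$. So there is no local maximum.

**From the PDE to the BSDE.** Let $u$ be a solution and put $Y_r=u(r,X_r)$.

*Step 1: barriers give submartingales.* Suppose $\Phi$ is a barrier at every point of the graph above a relatively open set $O\subset[s,\tau]\times\bar D$. Let $O'\subset O$ be compact. Add a constant to $\Phi$ so that $g=\Phi(\cdot,\cdot,u)>0$. Choose a smooth $\zeta(t,x)$ that vanishes near $O'$ and satisfies $g+\zeta<0$ outside $O$. Put

$$\tilde g=(g+\zeta)^+,\qquad f=2|\partial_t\zeta+\mathcal L\zeta|+2|\nabla_x\zeta|.$$

For $\tau'\le\tau$, define

$$v(t,x)=E\Big[\tilde g(\tau',X_{\tau'})+\int_t^{\tau'}f(r,X_r)(dr+dL_r)\Big]\ge0 .$$

This function is continuous. By the Markov property and the implication already proved, it solves the scalar system with $F=G=f$ and $\mathcal A=\mathcal B=0$. By Lemma 3, $(u,v)$ solves the product system. For small $\eta>0$, the function $\Phi+\zeta-y'+\eta y'^2$ is a barrier for this product along the graph above $O$.

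Suppose $\tilde g-v$ is positive somewhere. For small $\eta$, the maximum of $\tilde g-v+\eta v^2$ is then attained at a point where $\tilde g>v\ge0$. This point lies in $O$, has $t<\tau'$, and $\tilde g=g+\zeta$ near it. That contradicts the solution property.

So $\tilde g\le v$. By the Markov property, $\tilde g(r,X_r)+\int f\,(dr+dL)$ is a submartingale.

*Step 2: $Y$ is a semimartingale.* Split $[s,\tau]$ into finitely many intervals on each of which the graph lies in a tube. By (8), $\Phi_0=q+\lambda t-\nu\phi$ is a barrier in that tube for suitable $\nu,\lambda$. So is $\Phi_0+\eta y_i$ for small $\eta$.

By Step 1 with $\zeta=0$, each $Y^i$ is, on each interval, a difference of bounded continuous submartingales. The Doob–Meyer decomposition and martingale representation give the equation in (2), with the required integrability.

We also have $Z_r=\Pi_r\sigma(r,X_r)$ a.e. for some matrix process $\Pi$. To see this, work in the filtration of $(X,L)$, in which $\int\sigma\,dW$ is a martingale. Under any absolutely continuous law that preserves this martingale property, $(X,L)$ is a weak solution of the reflected SDE. By uniqueness in law, that law is the original one. By [JY], every martingale of this filtration is therefore a stochastic integral against $\int\sigma\,dW$. The submartingales above are adapted to this filtration, which proves the assertion.

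*Step 3: the inclusion.* Apply Step 1 to every polynomial with rational coefficients, exhausting by compact sets the open set above which it is a barrier. By (P) and density we obtain: a.s., for $dQ$-a.e. $r$, we have $\Delta\Phi\ge0$ for every barrier $\Phi$ at $p_r$.

Fix such an $r$. Write $p_r=(t_0,x_0,y_0)$ and $z_0=Z_r=\Pi\sigma(t_0,x_0)$. If $\alpha=0$, the value of $Z_r$ is irrelevant and we take $\Pi=0$, $z_0=0$.

Let $y^*,a^*,\beta^*$ be as in Lemma 1. Put $e=y_0-y^*$ and fix $\eta>0$. Take a convex combination of the monotonicity inequality and (6), with small weight on (6). It gives

$$\langle e,a-a^*\rangle+\eta\ge c(1+|a|)\qquad\text{for }a\in\mathcal A(y),\ y\text{ near }y_0.$$

The same holds for $\mathcal B$ if $x_0\in\partial D$. Consider

$$\Phi=\langle e,y\rangle+M|y-y_0-\Pi(x-x_0)|^2+\lambda t-\nu\phi(x).$$

Choose the real numbers $\nu,\lambda$ so that, at $p_r$,

$$
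\begin{aligned}
N\Phi&=\langle e,\beta-\beta^*\rangle+\eta\qquad\text{(if }x_0\in\partial D),\\
H\Phi&=\langle e,a-a^*\rangle+2\eta+\langle e,F(p_r,z_0)-F(p_r,z)\rangle+M|z-z_0|^2 .
\end{aligned}
$$

Since $F$ is continuous with quadratic growth, $\Phi$ is a barrier at $p_r$ for large $M$. Hence

$$0\le\Delta\Phi=\langle e,k-\alpha a^*-\ell\beta^*\rangle+\eta(2\alpha+\ell).$$

Let $\eta\to0$ and apply Lemma 1. ∎

## 6. Uniqueness and compactness

**Proposition 4.** Let $(S_n),(S_n')$ be uniform sequences with the same operators $\mathcal A^n,\mathcal B^n$, satisfying (A3) on $|y|\le R$ with common constants. Suppose that $G_n-G_n'$ and $(F_n-F_n')/(1+|z|^2)$ tend to zero uniformly there.

Let $u_n,u_n'$ be solutions on $[s,\tau]$ that satisfy $(*)$ and have graphs in a fixed compact subset of a tube. Suppose $u_n(\tau)$ and $u_n'(\tau)$ converge uniformly to the same admissible $\kappa$. Then $u_n-u_n'\to0$ uniformly, and $(u_n)$ is equicontinuous.

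*Proof.* It suffices to show that $y=y'$ on $\Lambda$. Equicontinuity then follows by taking $u_n'=u_n$. Lemma 2, applied with centres arbitrarily close to $\kappa$, shows that $y=y'=\kappa(x)$ on $\Lambda\cap\{t=\tau\}$.

Let $w$ be the centre of the tube. For $\eta>0$, put $\Psi=Pe^h$, where

$$P=|y-y'|^2+\eta,\qquad h=20\gamma^2\big(|y-w|^2+|y'-w|^2\big)+\lambda t-\nu\phi .$$

We first compute for the product $S_n\times S_n$. The constants $C$ below do not depend on $n$, $\eta$ or $\lambda$.

Monotonicity of $\mathcal B^n$ and (A3) give $NP\ge-CP$. By (8), we can fix $\nu$ so large that

$$e^{-h}N\Psi\ge cP(1+|\beta|+|\beta'|).$$

Write $|\mathbf z|^2=|z|^2+|z'|^2$ and $\partial_\Sigma=\Sigma^{\mathsf T}\nabla$. Then

$$e^{-h}H\Psi=HP+P\big(Hh+\tfrac12|\partial_\Sigma h|^2\big)+\langle\partial_\Sigma P,\partial_\Sigma h\rangle .$$

Monotonicity of $\mathcal A^n$, (A3) and Young's inequality give

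$$HP\ge\tfrac12|z-z'|^2-P\,(C+8\gamma^2|\mathbf z|^2).$$

By (8),

$$Hh\ge10\gamma^2|\mathbf z|^2+c(|a|+|a'|)+\lambda-C.$$

Since $\delta=1/(100\gamma)$, we have $|\partial_\Sigma h|\le\frac25\gamma(|z|+|z'|)+C$. Also $|\partial_\Sigma P|\le2|y-y'|\,|z-z'|$. Hence

$$|\langle\partial_\Sigma P,\partial_\Sigma h\rangle|\le\tfrac12|z-z'|^2+2P|\partial_\Sigma h|^2\le\tfrac12|z-z'|^2+P(\gamma^2|\mathbf z|^2+C).$$

Adding these estimates and fixing $\lambda$ large, we get

$$e^{-h}H\Psi\ge P\big(1+\gamma^2|\mathbf z|^2+c|a|+c|a'|\big).$$

As $P\ge\eta$, the errors caused by replacing the second copy of $S_n$ with $S_n'$ are absorbed for large $n$. By Lemma 3, the maximum of $\Psi$ on $\Lambda$ is attained at $t=\tau$, so it is at most a constant times $\eta$. Since $h$ does not depend on $\eta$, letting $\eta\to0$ finishes the proof. ∎

**Proof of Theorem 2.** Let $\tau$ be the least time such that the two solutions agree on $[\tau,T]$, and suppose $\tau>s$. Choose $R$ larger than their norms, and a centre within $\delta/2$ of their common value at $\tau$. Both graphs lie in its tube for a short time before $\tau$. Proposition 4, for constant sequences, shows that the solutions agree there. This contradicts the choice of $\tau$. ∎

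## 7. Existence

Let $(S_n)$ be a uniform sequence with $b_n=b$ and $\sigma_n=\sigma$. Let $u_n$ be solutions whose graphs lie in a fixed tube, and let $(Y^n,Z^n,K^n)$ be given by Theorem 1. Itô's formula for $q$, with (6) and (8), yields

$$E\Big[\int|Z^n|^2dr+\operatorname{Var}K^n\Big]\le C,\tag{11}$$

uniformly in $n$ and in the starting point. The same computation bounds $E\int|\mathcal A_nY^n|\,dr$ when $\mathcal A^n=\mathcal A_n$, and $E\int|\mathcal B_nY^n|\,dL$ when $\mathcal B^n=\mathcal B_n$.

**Lemma 5.** Suppose also that, for $|y|\le R$, we have $G_n=G$ and $F_n\to F$ locally uniformly. If $(*)$ holds and $u_n\to u$ uniformly on $[s,\tau]\times\bar D$, then $u$ is a solution for $(b,\sigma,F,G,\mathcal A,\mathcal B)$.

*Proof.* The boundary constraint on $u$ follows from $(*)$. The constraint $u\in C_{\mathcal A}$ is clear if $\mathcal A^n=\mathcal A$. Otherwise, (5) gives $E\int\operatorname{dist}(Y^n,C_{\mathcal A})\,dr\le C/n$, and the constraint follows by continuity. So $u$ is admissible.

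Itô's formula for $|Y^n-Y^j|^2$ and (11) give

$$E\int|Z^n-Z^j|^2dr\le C\|u_n-u_j\|.$$

Thus $Z^n\to Z$ in $L^2$, and the generator terms converge in $L^1$ by uniform integrability. Along a subsequence, $K^n\to K$ uniformly a.s., and $Y=u(\cdot,X)$ satisfies the equation in (2). By Fatou's lemma, $E\operatorname{Var}K\le C$, and a.s. the variations of $K^n$ are bounded along a further, random, subsequence.

Let $y^*,a^*,\beta^*$ be as in Lemma 1. Monotonicity and (5) give

$$\langle Y^n-y^*,\,dK^n-a^*dr-\beta^*dL\rangle\ge-\frac{|a^*|^2dr+|\beta^*|^2dL}{4n}.$$

The version without $\mathcal B$ holds on the open set of times $\{X_r\in D\}$. Along the random subsequence, $dK^n\to dK$ weakly as measures, so both inequalities pass to the limit. Using a countable dense set of triples, we obtain (7) $dQ$-a.e. Now apply Lemma 1 and Theorem 1. ∎

**A priori bound.** Under (4), the function $(1+|y|^2)e^{\lambda t-\nu\phi}$ is a barrier everywhere if $\nu$ and then $\lambda$ are large. This follows from (6) and the formula for $H(Pe^h)$ in Section 6. Hence all solutions with terminal value $\kappa$ satisfy

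$$\|u\|\le R_0.\tag{12}$$

The constant $R_0$ does not depend on the time interval, and it also works when $\mathcal A$ or $\mathcal B$ is replaced by a Yosida approximation.

### Proof of Theorem 3

We use one known existence result ([PZ], with the main theorem of [PR] in the case $\varphi=\psi=0$). Under (L), with $\mathcal A=\mathcal B=0$ and continuous $\kappa$, equation (2) has a solution $Y_r=u(r,X_r)$ with $u$ continuous and $u(T)=\kappa$. By Theorem 1, system (1) is therefore solvable whenever $\mathcal A,\mathcal B$ are Lipschitz maps, since these can be absorbed into $F,G$.

Condition (L) implies (4). Take $R=R_0+1$, $\gamma_R=1/(100R)$ and $w=0$, so that the tube is $\{|y|<R\}$. Suppose $u_n$ solves the problem with one or both operators replaced by Yosida approximations. If $(*)$ holds, then Proposition 4, the Arzelà–Ascoli theorem and Lemma 5 produce a solution of the limit problem.

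When $\mathcal B$ is a Lipschitz map, $(*)$ is vacuous. So the problem is solvable for arbitrary $\mathcal A$ and Lipschitz $\mathcal B$. It remains to verify $(*)$ in the three cases.

**Case (a).** Use $(\mathcal A,\mathcal B_n)$. Then $u_n\in C_{\mathcal A}\subset C_{\mathcal B}$.

**Case (b).** Use $(\mathcal A,\mathcal B_n)$, and let $(t_n,x_n)\to(t,x)$ with $x\in\partial D$. If $t=T$, Lemma 2 gives $u_n(t_n,x_n)\to\kappa(x)\in C_{\mathcal B}$.

Otherwise fix $0<h<T-t$ and $0<\varepsilon<1$. Put

$$\mathcal C=(1-\varepsilon)\big(C_{\mathcal A}\cap C_{\mathcal B}\cap\{|y|\le R\}\big),\qquad f=\operatorname{dist}(\cdot,\mathcal C)^2.$$

By compactness, there is $\varepsilon'>0$ such that $f(y)\le4\varepsilon^2R^2$ whenever $y\in C_{\mathcal A}$, $|y|\le R$ and $\operatorname{dist}(y,C_{\mathcal B})\le\varepsilon'$.

Start the $n$-th process at $(t_n,x_n)$. Let $\varsigma_n$ be the first time at which $\operatorname{dist}(Y^n,C_{\mathcal B})\le\varepsilon'$. On $\{\varsigma_n>t_n+h\}$, (5) gives

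$$n\varepsilon'L^n_{t_n+h}\le\int|\mathcal B_nY^n|\,dL^n.$$

The right side has bounded expectation, while $L^n_{t_n+h}\to L^{t,x}_{t+h}>0$ in probability. Hence $P(\varsigma_n>t_n+h)\to0$.

The function $f$ is convex and $C^1$, so $df(Y^n)\ge\nabla f(Y^n)\cdot dY^n$. Since $\mathcal C$ is a compact subset of both interiors, (6) gives $\nabla f(Y^n)\cdot dK^n\ge-C_\varepsilon(dr+dL^n)$. Stop at $\varsigma_n\wedge(t_n+h)$ and use (L) and (11):

$$\limsup_n f(u_n(t_n,x_n))\le4\varepsilon^2R^2+C_\varepsilon\big(\sqrt h+EL^{t,x}_{t+h}\big).$$

Let $h\to0$ and then $\varepsilon\to0$. Since $\mathcal C\subset C_{\mathcal B}$, this proves $(*)$.

**Case (c).** Use $(\mathcal A_n,\mathcal B_n)$. Let $f_n$ be the sum of the Moreau envelopes of $\varphi$ and $\psi$. Its gradient is $a+\beta$, where $a=\mathcal A_ny$ and $\beta=\mathcal B_ny$. The hypotheses give

$$\langle a+\beta,F-a\rangle\le C(1+|F|^2),\qquad\langle a+\beta,G-\beta\rangle\le C(1+|G|^2).$$

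The convexity inequality, (L) and (11) then give $f_n(u_n)\le C$. Since $f_n\ge\frac n2\operatorname{dist}(\cdot,C_{\mathcal B})^2-C$, condition $(*)$ follows.

This proves existence. Uniqueness of $u$ and the representation follow from Theorems 2 and 1. Two solutions of (2) with the same forward process satisfy $\langle Y-Y',dK-dK'\rangle\ge0$ by (3). Itô's formula for $e^{\lambda(r+L_r)}|Y-Y'|^2$, with $\lambda$ large, gives uniqueness for the BSDE. ∎

Under the hypotheses of [PR], our $u$ is their function. Their solution has $dK=U\,dr+V\,dL$ with $E\int e^{\lambda(r+L)}(|U|^2dr+|V|^2dL)<\infty$. The last Itô computation and (5) therefore show that the approximations in case (c) converge to it.

Some hypothesis like (a), (b) or (c) is necessary. Take $m=T=1$, $b=\sigma=0$, $F=2$, $G=\kappa=0$, $\mathcal A=0$, and let $\mathcal B$ be the normal cone operator of $[-1,1]$. Theorem 1 forces $u=2(1-t)$ in $D$, which has no admissible extension.

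### Proof of Theorem 4

**Part 1.** Fix $R$ and a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $|y|\le R$. Let $\mathrm{pr}_n$ be the projection onto $\{|z|\le n\}$. Put

$$F_n=\chi(y)F(t,x,y,\mathrm{pr}_nz),\qquad G_n=\chi(y)G.$$

Each pair satisfies (L). On $|y|\le R$, the sequence is uniform and satisfies (A3) with the constants of $F,G$.

Take $w,\varepsilon,\theta$ as in Lemma 2. Prescribe, at any time $\tau$, an admissible value within $\varepsilon$ of $w$. Theorem 3(a) gives solutions $u_n$, and they satisfy $(*)$ because $C_{\mathcal A}\subset C_{\mathcal B}$. By Lemma 2, Proposition 4 and Lemma 5, a subsequence converges to a solution on $[(\tau-\theta)^+,\tau]$.

Every admissible $\kappa$ is covered by some choice of $R,w,\varepsilon$. Concatenation and Theorem 2 give the maximal solution.

**Part 2.** Consider the admissible functions bounded by $R$ that oscillate by at most $\varepsilon_R$ at distance $r_0$. Compare their values on a finite $r_0$-net of $\bar D$. This shows that finitely many of them approximate all the others within $3\varepsilon_R$. So finitely many centres, of norm at most $R+\varepsilon_R$, approximate them all within $4\varepsilon_R$.

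Part 1, with radius $R+1$ and $\varepsilon=4\varepsilon_R$, gives a common existence time for this class. Hence $u(t)$ cannot belong to the class for $t$ near $T_*$.

**Part 3.** Use (12). Part 1, with $w=0$, $\varepsilon=R_0$, $R=3R_0$ and $\gamma_R=1/(300R_0)$, gives a fixed continuation step.

**Part 4.** The set $\{u(t):s\le t\le T\}$ is compact. Take $R=\|u\|+1$ and $\varepsilon$ small, and cover this set by finitely many balls of radius $\varepsilon/2$ around centres. Let $\theta$ be the least of the corresponding times, chosen common to all the systems.

If $u_n(\tau)\to u(\tau)$, then for large $n$ the solution $u_n$ extends to $[(\tau-\theta)\vee s,\tau]$ and stays in the same tube as $u$. Proposition 4 gives uniform convergence there. Finitely many steps cover $[s,T]$. ∎

## 8. Consistency and an example

**Proposition 6.**

1. An admissible $C^{1,2}$ function that satisfies (1) pointwise is a viscosity solution. Conversely, a viscosity solution that is $C^{1,2}$ near an interior point satisfies the equation there.
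2. Suppose $\mathcal A=\mathcal B=0$ and each $F_i$ depends only on the $i$-th row of $z$. Then our solutions are exactly the componentwise viscosity solutions of [PZ], with the Neumann condition in the usual relaxed sense.

*Proof.* (1) Where $u$ is smooth, Itô's formula gives $Z=Du\,\sigma$ and

$$k=\alpha(\partial_tu+\mathcal Lu+F)+\ell(G-\partial_{\mathbf n}u).$$

Apply Theorem 1 and the closedness of the graph of $\mathcal A$.

(2) Freeze $y=u(t,x)$ in $F$ and $G$. The BSDE then splits into scalar equations, so Theorem 1 reduces the claim to $m=1$.

Suppose a $C^2$ function $\chi$ touches $u$ from above and violates the subsolution condition. This means that at the contact point

$$\partial_t\chi+\mathcal L\chi+F(t,x,u,D\chi\,\sigma)<0,\qquad\text{and}\qquad G-\partial_{\mathbf n}\chi<0\ \text{ if }x\in\partial D.\tag{13}$$

Then $e^{M(y-\chi)}$ is a barrier for large $M$, and it has a local maximum on the graph. The supersolution case is symmetric. So our solutions are solutions in the usual sense.

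Conversely, let $u$ be a solution in the usual sense. The usual inequalities also hold at contacts that are one-sided in time, as one sees by perturbing with $\varepsilon/(t'-t)$. Suppose a barrier $\Phi$ has a local maximum of this kind on the graph, at $p$.

If $\Phi_y(p)>0$, the level set $\{\Phi=\Phi(p)\}$ is locally the graph of a $C^2$ function $\chi$ that touches $u$ from above. Differentiating $\Phi(t,x,\chi)=\Phi(p)$ gives

$$H\Phi(p,D\chi\,\sigma,0)=-\Phi_y\,(\partial_t\chi+\mathcal L\chi+F),\qquad N\Phi(p,0)=-\Phi_y\,(G-\partial_{\mathbf n}\chi).$$

So (13) holds, a contradiction. The case $\Phi_y(p)<0$ is symmetric.

If $\Phi_y(p)=0$, the barrier inequality forces $\Phi_{yy}(p)>0$. Let $g(t,x)$ be the local minimum of $\Phi$ in $y$. Then $g$ is $C^2$ and has a local maximum at $(t,x)$, one-sided in time. But $\partial_tg+\mathcal Lg=\min_zH\Phi(p,z,0)>0$, and $-\partial_{\mathbf n}g=N\Phi(p,0)>0$ if $x\in\partial D$. This is impossible. ∎

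**Example: degenerate harmonic map flow.** Give $\mathbb R^m$ a complete smooth metric of nonpositive curvature, with distance $\mathsf d$ and Christoffel symbols $\Gamma^i_{jl}$. Take $\mathcal A=\mathcal B=0$, $G=0$ and

$$F_i=\tfrac12\sum_{j,l}\Gamma^i_{jl}(y)\langle z_j,z_l\rangle,$$

where the $z_j$ are the rows of $z$. On functions of $y$, the operator $H$ is half the Riemannian Hessian summed over the columns of $z$.

Thus $\Phi=\mathsf d(y,0)^2+\lambda t-\phi$ is a barrier for large $\lambda$, and the maximal solution is bounded. Since $\mathsf d^2$ is smooth and jointly convex,

$$\mathsf d(y,y')^2+\eta\,\Phi(t,x,y)+\eta\,\Phi(t,x,y')$$

is a barrier for the product system. Suppose $I=(T_*,T]$. Apply Lemma 3 to $u$ on intervals $[s_n,T]$ with $s_n\downarrow T_*$, and let $\eta\to0$. This shows that $u$ is uniformly continuous, contradicting Theorem 4(2).

So the flow has a unique global viscosity solution for every continuous $\kappa$, however degenerate $\mathcal L$ is. This is an analytic counterpart of the martingale construction in [Ke].
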